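\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}

\newcommand{\catA}{\mathscr{A}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\catE}{\mathscr{E}}
\newcommand{\catW}{\mathscr{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\BarRes}{Bar}

\begin{document}

\title{A short proof of the decomposition theorem for the Hochschild homology of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the Hochschild homology groups of the symmetric powers of a small dg category $\catC$ add up to a graded symmetric algebra on copies of $HH_\bullet(\catC)$. The result comes from evaluating an elementary identity for underived traces of bimodules at the bar resolution of $\catC$.
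\end{abstract}

\section{Introduction}
Belmans, Fu and Krug computed the Hochschild homology of the symmetric quotient stacks of a smooth proper variety in characteristic zero (corollary D in \cite{BFK}). Their answer led them to predict (conjecture 3.24 in \cite{BFK}) that
\begin{equation}\label{iso}
\bigoplus_{n\geq 0}HH_\bullet(\Sym^n(\catC))t^n\cong S^\bullet\Big(\bigoplus_{i\geq 1}HH_\bullet(\catC)t^i\Big)
\end{equation}
for smooth proper dg categories $\catC$. Here $\Sym^n(\catC)$ consists of the $S_n$-equivariant objects in the pretriangulated hull of $\catC^{\otimes n}$, the variable $t$ has degree $0$, and $S^\bullet$ is the graded symmetric algebra. Nordstr\"om \cite{N2} and, independently, Anno, Baranovsky and Logvinenko \cite{ABL} proved (\ref{iso}) for all small dg categories. We give a simpler proof of the full statement of \cite{N2}, including naturality in $\catC$.

The idea is to decompose before deriving anything. For a bimodule $M$ let $\Tr(M)$ be its quotient by commutators. Every $\catC$-bimodule $M$ gives a bimodule $W_n(M)=M^{\otimes n}\rtimes S_n$ over $\catC^{\otimes n}\rtimes S_n$, and writing permutations as products of cycles gives an isomorphism of complexes
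\begin{equation}\label{introtrace}
\bigoplus_{n\geq 0}\Tr(W_n(M))t^n\cong S^\bullet\Big(\bigoplus_{i\geq 1}\Tr(\underbrace{M\otimes_\catC\cdots\otimes_\catC M}_{i})_{\Z/i}\,t^i\Big).
\end{equation}
Now let $M$ be the bar resolution $B$ of $\catC$. Then $W_n(B)$ resolves $\catC^{\otimes n}\rtimes S_n$, so the left side of (\ref{introtrace}) computes the left side of (\ref{iso}). On the right, $B\otimes_\catC\cdots\otimes_\catC B$ is just another resolution of $\catC$, and averaging its $i$ obvious maps to $B$ disposes of the coinvariants.

For ordinary algebras, the formula for $HH_\bullet(A^{\otimes n}\rtimes S_n)$ goes back to Etingof and Oblomkov (theorem 3.1 in \cite{EO}). The proofs in \cite{EO}, \cite{N2} and \cite{ABL} follow a common plan. They split the homology into twisted Hochschild homology groups indexed by conjugacy classes (for dg categories this is the main result of \cite{N1}), apply a K\"unneth theorem for the twisted groups, compute the group twisted by a long cycle, and determine the action of the centralizers. The long cycle is handled by repeated use of Shapiro's lemma in \cite{EO}, by a sequence of freeness statements in \cite{N2}, and by explicit homotopy equivalences in \cite{ABL}. A remark in \cite{EO}, attributed to Hesselholt, handles it by edgewise subdivision. Our proof uses none of these results, and it needs no shuffle maps and no explicit homotopy beyond the contraction of the bar resolution. We assume only the basic properties of semi-free resolutions.

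Several of our ingredients are borrowed. The semidirect product model for $\Sym^n(\catC)$ comes from \cite{GKL} and is also used in \cite{ABL}. Identity (\ref{introtrace}) is a bimodule version of the classical formula $\sum_n\tr(S^n\varphi)t^n=\exp(\sum_i\tr(\varphi^i)t^i/i)$. Computing a trace cycle by cycle is familiar from free monoidal categories \cite{KL,Abr} and from the unwinding of the Fuller trace \cite{MP}. Cyclic tensor powers of bimodules appear in \cite{LM}, and for $M=B$ they are the known $i$-fold Hochschild complexes (see section 2.3 in \cite{Chen}). Our contribution is the observation that the resolution $W_n(B)$ reduces (\ref{iso}) to (\ref{introtrace}).

\subsection{Plan of the paper}
Section \ref{warmup} illustrates the argument in the smallest case and is not needed later.

Section \ref{dgcats} fixes notation and replaces $\Sym^n(\catC)$ by the semidirect product.

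Section \ref{main} proves (\ref{introtrace}) and deduces (\ref{iso}).

\subsection{Conventions}
The ground field $k$ has characteristic zero, and undecorated tensor products are over $k$. Complexes are $\Z$-graded and may be unbounded. All dg categories are small. For a complex $V$ we put $S^\bullet(V)=\bigoplus_{r\geq 0}(V^{\otimes r})_{S_r}$. Homology commutes with direct sums, tensor products and coinvariants of finite groups, and hence with $S^\bullet$.

A formula that reorders homogeneous symbols is understood to use the symmetry isomorphism of complexes, so it carries the Koszul sign. This sign depends only on the degrees of the symbols and the overall permutation, and we omit it from the notation.

\subsection{Warm up computation}\label{warmup}
Let $A$ be an algebra, $M$ a bimodule and $S_2=\{1,\sigma\}$, so that $W_2(M)=M^{\otimes 2}\oplus\sigma M^{\otimes 2}$. Dividing by commutators with $A^{\otimes 2}$ turns the first summand into $\Tr(M)^{\otimes 2}$. On the second summand it imposes
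$$\sigma(m_1f\otimes m_2)=\sigma(m_1\otimes fm_2),\qquad \sigma(fm_1\otimes m_2)=\sigma(m_1\otimes m_2f),$$
which are the relations defining $\Tr(M\otimes_AM)$. Conjugation by $\sigma$ swaps $m_1$ and $m_2$ in both summands. Therefore
$$\Tr(W_2(M))\cong S^2(\Tr(M))\oplus\Tr(M\otimes_AM)_{\Z/2}.$$
For the bar resolution, the homology of this identity will turn out to be $HH_\bullet(A^{\otimes 2}\rtimes S_2)\cong S^2(HH_\bullet(A))\oplus HH_\bullet(A)$.

\section{Dg categories}\label{dgcats}
The material in this section is standard. We prove the two lemmas to keep the paper self-contained.

\subsection{Dg bimodules}
A bimodule $M$ over a dg category $\catA$ consists of complexes $M(x,y)$ whose elements can be composed on both sides with morphisms of $\catA$, as if they were arrows $x\to y$. We write $\catA$ for the diagonal bimodule. The tensor product and the \textit{trace} are
\begin{align*}
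(M\otimes_\catA N)(x,z)&=\Big(\bigoplus_yM(y,z)\otimes N(x,y)\Big)\Big/(mf\otimes m'-m\otimes fm'),\\
\Tr(M)&=\Big(\bigoplus_xM(x,x)\Big)\Big/(fm-mf),
\end{align*}
where in the second line $m\in M(x,y)$ and $f\in\catA(y,x)$. Thus $\Tr(M)=\catA\otimes_{\catA\otimes\catA^{op}}M$. The relations $fm=mf$ for $f_1$ and $f_2$ imply those for $f_1f_2$, so it suffices to impose them for a set of morphisms generating $\catA$.

A bimodule is \textit{free} if it is a direct sum of bimodules $\catA(b,-)\otimes V\otimes\catA(-,a)$ with $V$ a complex. It is \textit{semi-free} if it is the union of subbimodules $0=F_0\subset F_1\subset\cdots$ with free successive quotients. Such a filtration splits when differentials are forgotten. Hence, for a dg functor $\catA\to\catE$ and a semi-free $\catA$-bimodule $P$, the induced $\catE$-bimodule $\catE\otimes_\catA P\otimes_\catA\catE$ is semi-free.

\subsection{Hochschild homology}\label{hh}
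By a \textit{resolution} of $\catA$ we mean a quasi-isomorphism of bimodules $P\to\catA$, called the augmentation, in which $P$ is a direct summand of a semi-free bimodule. Such a $P$ is h-projective: up to homotopy, maps out of $P$ lift uniquely along quasi-isomorphisms (section 3 in \cite{K1}). In particular a map between two resolutions that commutes with the augmentations is a homotopy equivalence, and so induces a quasi-isomorphism on traces. Hochschild homology is the derived trace of the diagonal, that is,
$$HH_\bullet(\catA)=H_\bullet(\Tr(P))$$
for any resolution $P$. If $F:\catA\to\catE$ is a dg functor and $Q$ is a resolution of $\catE$, then $HH_\bullet(F)$ is induced by any bimodule map $P\to F^*Q$ compatible with the augmentations.

The \textit{bar resolution} $\eps:\BarRes(\catA)\to\catA$ is functorial in $\catA$. Its value at $(x,y)$ is the direct sum totalization of the complexes
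$$\bigoplus_{a_0,\dots,a_p}\catA(a_0,y)\otimes\catA(a_1,a_0)\otimes\cdots\otimes\catA(a_p,a_{p-1})\otimes\catA(x,a_p),\qquad p\geq 0,$$
with respect to the alternating sum of the compositions of adjacent factors. The filtration by the \textit{length} $p$ shows that it is semi-free. For every bimodule $N$ the map
\begin{equation}\label{bar}
\eps\otimes\id:\BarRes(\catA)\otimes_\catA N\to N
\end{equation}
is a quasi-isomorphism, since inserting an identity at the left end contracts its cone pointwise.

We need the following case of Keller's Morita invariance theorem \cite{K2}.

\begin{lemma}\label{morita}
Let $\catA\to\catE$ be a fully faithful dg functor such that every object of $\catE$ is obtained from its image by finite direct sums, shifts, cones and direct summands. Then $HH_\bullet(\catA)\to HH_\bullet(\catE)$ is an isomorphism.
\end{lemma}
\begin{proof}
Put $P=\BarRes(\catA)$ and consider the semi-free bimodule $Q=\catE\otimes_\catA P\otimes_\catA\catE$ with the maps $Q(x,y)\to\catE(x,y)$, $u\otimes p\otimes v\mapsto u\eps(p)v$. For $x,y$ in $\catA$ this is the quasi-isomorphism $P(x,y)\to\catA(x,y)$. In each variable separately, being a quasi-isomorphism is preserved by the four operations in the statement. So $Q$ is a resolution of $\catE$. The map $\Tr(P)\to\Tr(Q)$, $p\mapsto\id\otimes p\otimes\id$, has inverse $u\otimes p\otimes v\mapsto(vu)p$, where $vu$ is a morphism of $\catA$ by full faithfulness.
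\end{proof}

\subsection{Symmetric powers}
Fix a dg category $\catC$ and $n\geq 0$, and put $\catD=\catC^{\otimes n}$, with $\catC^{\otimes 0}=k$. For $g\in S_n$ let $\rho_g(x_1,\dots,x_n)=(x_{g(1)},\dots,x_{g(n)})$. We use the same formula for tensors, so that $\rho_g$ is an automorphism of $\catD$ and $\rho_g\rho_h=\rho_{hg}$. We take the pretriangulated hull $\widehat{\catD}$ to be the category of one-sided twisted complexes \cite{BK}. It is strictly functorial in $\catD$, so the action extends to it.

An object of $\Sym^n(\catC)=\widehat{\catD}^{S_n}$ is an object $X\in\widehat{\catD}$ together with closed degree zero isomorphisms $\alpha_g:X\to\rho_gX$ satisfying $\alpha_{hg}=\rho_g(\alpha_h)\alpha_g$. The morphisms $(X,\alpha)\to(X',\alpha')$ are those $\varphi:X\to X'$ with $\alpha'_g\varphi=\rho_g(\varphi)\alpha_g$ for all $g$.

\begin{deff}
For a $\catC$-bimodule $M$ let $M^{\otimes n}$ be the $\catD$-bimodule $(x,y)\mapsto\bigotimes_jM(x_j,y_j)$, and put
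$$W_n(M)(x,y)=\bigoplus_{g\in S_n}M^{\otimes n}(x,\rho_gy).$$
We write $(g;m)$ for the element $m$ of the summand indexed by $g$. The rule
\begin{equation}\label{comp}
(h;m')(g;m)=(hg;\rho_g(m')m)
\end{equation}
makes $\catW_n:=W_n(\catC)$ into a dg category with the same objects as $\catD$, and makes $W_n(M)$ into a $\catW_n$-bimodule.
\end{deff}

The category $\catW_n$ is the semidirect product $\catD\rtimes S_n$. It is generated by the morphisms $f=(1;f)$ of $\catD$ and the isomorphisms $(g;\id):\rho_gy\to y$. We denote the latter simply by $g$, so that $g^{-1}fg=\rho_g(f)$.

\begin{lemma}\label{semidirect}
There is an isomorphism $HH_\bullet(\catW_n)\cong HH_\bullet(\Sym^n(\catC))$, natural in $\catC$.
\end{lemma}
\begin{proof}
Consider the dg functor $\Ind:\widehat{\catD}\to\Sym^n(\catC)$, $X\mapsto\bigoplus_{a\in S_n}\rho_aX$, where $\alpha_g$ is given by the identifications $\rho_{ag}X=\rho_g\rho_aX$. For $x,y\in\catD$ a morphism $\Ind x\to\Ind y$ is a matrix of morphisms $\varphi_{b,a}:\rho_ax\to\rho_by$ with $\varphi_{bg,ag}=\rho_g(\varphi_{b,a})$. Such a matrix is determined by its column $(\varphi_{g,1})_g$, which is an arbitrary element of $\catW_n(x,y)$, and matrix multiplication becomes (\ref{comp}). Thus $x\mapsto\Ind x$ is a fully faithful dg functor $\catW_n\to\Sym^n(\catC)$, natural in $\catC$.

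Any $(X,\alpha)$ is a direct summand of $\Ind X$, through the equivariant maps with components $\alpha_g:X\to\rho_gX$ and $\frac{1}{n!}\alpha_g^{-1}:\rho_gX\to X$. Moreover $X$ is built from objects of $\catD$ by finite sums, shifts and cones, and every dg functor preserves these. So lemma \ref{morita} applies.
\end{proof}

\section{Main theorem}\label{main}
Let $M$ be a $\catC$-bimodule and write $M^{(i)}=M\otimes_\catC\cdots\otimes_\catC M$, with $i\geq 1$ factors. The complex $\Tr(M^{(i)})$ is spanned by tensors $m_i\otimes\cdots\otimes m_1$ with $m_j\in M(x_j,x_{j+1})$, the indices being read modulo $i$. There is one family of relations for each $j\in\Z/i$:
\begin{equation}\label{slide}
\text{replacing $m_j$ by $fm_j$ has the same effect as replacing $m_{j+1}$ by $m_{j+1}f$.}
\end{equation}
The family $j=i$ comes from the trace and the others from the tensor products. Rotating the factors permutes these families, so $\Z/i$ acts on $\Tr(M^{(i)})$. We put
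$$N_i(M)=\Tr(M^{(i)})_{\Z/i}.$$
We denote the class of $m_i\otimes\cdots\otimes m_1$ by $\langle m_i,\dots,m_1\rangle$ and call it a \textit{necklace}. The $m_j$ are its \textit{beads}, and $m_{j+1}$ is the \textit{successor} of $m_j$.

\begin{lemma}\label{necklace}
There is an isomorphism of complexes, natural in the pair $(\catC,M)$,
$$\bigoplus_{n\geq 0}\Tr(W_n(M))t^n\cong S^\bullet\Big(\bigoplus_{i\geq 1}N_i(M)t^i\Big).$$
\end{lemma}
\begin{proof}
The complex $\Tr(W_n(M))$ is spanned by the elements $(g;m_1\otimes\cdots\otimes m_n)$ with $m_j\in M(x_j,x_{g(j)})$. The category $\catW_n$ is generated by the morphisms $\id\otimes\cdots\otimes f\otimes\cdots\otimes\id$ and the permutations $h$. By (\ref{comp}), the trace relations for these two kinds of generators are:
\begin{enumerate}
\item[(a)] replacing $m_j$ by $fm_j$ has the same effect as replacing $m_{g(j)}$ by $m_{g(j)}f$;
\item[(b)] $(g;m_1\otimes\cdots\otimes m_n)=(h^{-1}gh;m_{h(1)}\otimes\cdots\otimes m_{h(n)})$.
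\end{enumerate}
Define
$$\Phi(g;m_1\otimes\cdots\otimes m_n)=\prod\langle m_{g^{i-1}(j)},\dots,m_{g(j)},m_j\rangle t^i,$$
with one factor for each cycle $(j\ \,g(j)\ \cdots\ g^{i-1}(j))$ of $g$, fixed points included. The starting points of the cycles do not matter because necklaces can be rotated, and the order of the cycles does not matter because $S^\bullet$ is graded commutative. The map $\Phi$ respects (a) by (\ref{slide}). It respects (b) because (b) only renumbers the beads, keeping the successor of each.

Conversely, take a product of necklaces with $n$ beads in total. Number the beads $m_1,\dots,m_n$ in any way, and let $g$ be the permutation for which $m_{g(j)}$ is the successor of $m_j$. Let $\Psi$ send the product to $(g;m_1\otimes\cdots\otimes m_n)$. By (b) this does not depend on the numbering, so it is unchanged by rotating a necklace or reordering the necklaces. By (a) it respects (\ref{slide}). Hence $\Psi$ is well defined.

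The maps $\Phi$ and $\Psi$ are inverse to each other by construction. They only rearrange tensor factors, so they are chain maps and are natural.
\end{proof}

From now on $B=\BarRes(\catC)$. We identify the two sides of lemma \ref{necklace} for $M=B$.

\begin{prop}\label{key}
(i) The map $W_n(\eps):W_n(B)\to\catW_n$ is a resolution of $\catW_n$.

(ii) For each $i\geq 1$ there is a quasi-isomorphism $N_i(B)\to\Tr(B)$, natural in $\catC$.
\end{prop}
\begin{proof}
Tensor products of free bimodules are free, both over $k$ and over $\catC$; for the latter use $\catC(-,a)\otimes_\catC\catC(b,-)=\catC(b,a)$. Filtering by total length, we see that $B^{\otimes n}$ is a semi-free $\catD$-bimodule and that $B^{(i)}$ is a semi-free $\catC$-bimodule.

(i) Pointwise, $W_n(\eps)$ is a direct sum of tensor products over $k$ of quasi-isomorphisms, so it is a quasi-isomorphism. Since $\catW_n(-,y)=\bigoplus_g\catD(-,\rho_gy)$ as a right $\catD$-module, multiplication identifies $\catW_n\otimes_\catD B^{\otimes n}$ with $W_n(B)$. Therefore
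$$W_n(B)\otimes_\catD\catW_n\cong\catW_n\otimes_\catD B^{\otimes n}\otimes_\catD\catW_n$$
is a semi-free $\catW_n$-bimodule. As in Maschke's theorem, its multiplication map to $W_n(B)$ has the section
$$w\mapsto\frac{1}{n!}\sum_{g\in S_n}wg^{-1}\otimes g.$$
This is a chain map and is left $\catW_n$-linear. It commutes with right multiplication by $h\in S_n$, as one sees by substituting $gh$ for $g$. It commutes with right multiplication by a morphism $f$ of $\catD$, because $gfg^{-1}$ lies in $\catD$ and so $wfg^{-1}\otimes g=wg^{-1}\otimes gf$. Thus $W_n(B)$ is a direct summand of a semi-free bimodule.

(ii) The map $\eps^{(i)}=\eps\otimes\cdots\otimes\eps:B^{(i)}\to\catC$ is a composite of $i$ maps of the form (\ref{bar}), so it is a resolution of $\catC$. Let $\pi_j:B^{(i)}\to B$ apply $\eps$ to every factor except the one with index $j$, and put
$$\pi=\frac{1}{i}(\pi_1+\cdots+\pi_i).$$
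Then $\eps\pi=\eps^{(i)}$, so $\pi$ is a map of resolutions and $\Tr(\pi)$ is a quasi-isomorphism. In $\Tr(B)$ we have
$$\pi_j(b_i\otimes\cdots\otimes b_1)=b_j\,\eps(b_{j-1})\,\eps(b_{j-2})\cdots\eps(b_{j-i+1}),$$
with indices modulo $i$. So precomposing with a rotation permutes the maps $\Tr(\pi_j)$, and $\Tr(\pi)$ factors as
$$\Tr(B^{(i)})\longrightarrow N_i(B)\longrightarrow\Tr(B).$$
On homology the first map is surjective, being the projection to the coinvariants of a finite group. It is also injective, since the composite is an isomorphism on homology. Hence both maps are quasi-isomorphisms. They are natural because $B$ and $\eps$ are.
\end{proof}

\begin{theorem}
For every small dg category $\catC$ over a field of characteristic zero there is an isomorphism of graded vector spaces
$$\bigoplus_{n\geq 0}HH_\bullet(\Sym^n(\catC))t^n\cong S^\bullet\Big(\bigoplus_{i\geq 1}HH_\bullet(\catC)t^i\Big)$$
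which preserves the exponent of $t$ and is natural in $\catC$.
\end{theorem}
\begin{proof}
Since homology commutes with $S^\bullet$, we have
\begin{align*}
\bigoplus_{n\geq 0}HH_\bullet(\Sym^n(\catC))t^n
&\cong\bigoplus_{n\geq 0}HH_\bullet(\catW_n)t^n&&\text{by lemma \ref{semidirect}}\\
&\cong\bigoplus_{n\geq 0}H_\bullet(\Tr(W_n(B)))t^n&&\text{by proposition \ref{key}(i)}\\
&\cong S^\bullet\Big(\bigoplus_{i\geq 1}H_\bullet(N_i(B))t^i\Big)&&\text{by lemma \ref{necklace}}\\
&\cong S^\bullet\Big(\bigoplus_{i\geq 1}HH_\bullet(\catC)t^i\Big)&&\text{by proposition \ref{key}(ii).}
\end{align*}
We have already seen that the first, third and fourth isomorphisms are natural. A dg functor $\catC\to\catC'$ induces a map from $W_n(\BarRes(\catC))$ to the restriction of $W_n(\BarRes(\catC'))$ which is compatible with the augmentations. By section \ref{hh} this map computes the induced map on $HH_\bullet(\catW_n)$, so the second isomorphism is natural too.
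\end{proof}

\end{document}
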